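\documentclass[reqno,12pt,centertags]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Iso}{Iso}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{oldthm}{Theorem}
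\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{problem}{Inverse Problem}

\begin{document}

\title[The half-inverse problem for Bessel operators]
{The half-inverse problem for perturbed Bessel operators: all solutions, global solvability and uniform stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the potential of the operator $-\frac{{\rm d}^2}{{\rm d}x^2}+\frac{l(l+1)}{x^2}+q$ in $L^2(0,1)$ is given on $(0,\frac12)$. Xu, Yang, Bondarenko and Xia found the least number $M$ of norming constants that must be added to the spectrum to determine $q$. We show that all potentials with the given left half and spectrum are parametrized by the interior of an explicit $M$-dimensional convex polytope of polynomials. This gives a sharp uniqueness theorem under a local condition at the midpoint, and it settles the case of a known Robin parameter. We also obtain necessary and sufficient conditions for solvability, and uniform two-sided Lipschitz estimates, for all real $l\ge-\frac12$, all boundary conditions at $x=1$, and $L^p$ potentials with $1\le p<\infty$. For $p=2$, stability holds with the eigenvalues measured in $\ell^2$ if and only if $l$ avoids an explicit progression of half-integers.
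\end{abstract}

\maketitle

\section{Introduction}

Let $l\in[-\frac12,+\infty)$ and let $q\in L^1(0,1)$ be real-valued. We study the perturbed Bessel equation
\begin{equation}\label{eq}
-f''+\Big(\frac{l(l+1)}{x^2}+q(x)\Big)f=\lambda f,\quad 0<x<1,
\end{equation}
with the boundary conditions
$$f(x)=O(x^{l+1})\quad(x\to0),\qquad f'(1)+\beta f(1)=0.$$
Either $\beta\in\R$ (the Robin case), or $\beta=\infty$ and the second condition reads $f(1)=0$ (the Dirichlet case). The problem is self-adjoint and has simple eigenvalues $\lambda_1<\lambda_2<\cdots$; see \cite{KST}. To treat both cases at once, we put $\delta=0$ in the Robin case, $\delta=1$ in the Dirichlet case, and
$$\nu:=l-\delta,\qquad \alpha:=\tfrac12(l+\delta-1).$$

Let $\phi(x,\lambda)$ and $\psi(x,\lambda)$ be the solutions of \eqref{eq} such that
$$\lim_{x\to0}\frac{\phi(x,\lambda)}{x^{l+1}}=\frac{\sqrt\pi}{2^{l+1}\Gamma(l+\frac32)},\qquad
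\big(\psi(1,\lambda),\psi'(1,\lambda)\big)=\begin{cases}(1,-\beta),&\delta=0,\\(0,-1),&\delta=1.\end{cases}$$
The eigenvalues are the zeros of $\Delta:=\psi\phi'-\psi'\phi$. We define the norming constants $\tau_n$ and the numbers $\kappa_n\ne0$ by
$$\tau_n:=\int_0^1\phi(x,\lambda_n)^2\dd x,\qquad \psi(\cdot,\lambda_n)=\kappa_n\phi(\cdot,\lambda_n).$$
With a dot for the derivative in $\lambda$, one has the standard identity
\begin{equation}\label{kt}
\dot\Delta(\lambda_n)=-\kappa_n\tau_n .
\end{equation}

For regular Sturm--Liouville operators, the spectrum and one half of the potential determine the other half \cite{HL}. Gesztesy and Simon \cite{GS} showed that smoothness at the midpoint reduces the data needed, and closed-system criteria were found in \cite{Hor,HS}. Hryniv and Mykytyuk \cite{HM} characterized solvability by the positivity of a sequence of norming constants. An interpolation method for finding the solution is due to Martinyuk and Pivovarchik \cite{MP} and Buterin \cite{But}. For stability we refer to \cite{HK}, and for uniform stability to \cite{Bon}. Singular endpoints are considered in \cite{ET,Gul}, and Bessel operators with a known \emph{right} half of the potential in \cite{XYB,LX,DLL}.

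Here the \emph{left} half is known. We fix an arbitrary model $\bq^*=(q^*,\beta^*)$ and mark its spectral objects with an asterisk. For $p\in[1,+\infty]$, let $\cX_p$ be the set of pairs $\bq=(q,\beta)$ that have the same $\delta$ as the model and satisfy
$$q=q^*\ \text{ a.e. on }(0,\tfrac12),\qquad q-q^*\in L^p(\tfrac12,1).$$
We identify $\bq$ with $(h,\gamma):=(q-q^*,\beta-\beta^*)$, where $\gamma:=0$ if $\delta=1$. This makes $\cX_p$ a real Banach space with the norm $\|h\|_{L^p}+|\gamma|$.

\begin{problem}\label{ip}
Let $J\subset\N$ be finite. Given $\{\lambda_n\}_{n\ge1}$ and $\{\tau_j\}_{j\in J}$, find $\bq\in\cX_p$.
\end{problem}

Let $M_p$ be the number of integers $d\ge0$ for which $t^{\nu-2d-1}\in L^p(0,1)$, that is,
$$M_p=\max\Big\{0,\Big\lceil\frac{\nu-1+1/p}2\Big\rceil\Big\}\quad(p<\infty),\qquad M_\infty=\max\Big\{0,\Big\lfloor\frac{\nu+1}2\Big\rfloor\Big\}.$$
The closest earlier work is that of Xu, Yang, Bondarenko and Xia \cite[Theorems 1.2--1.6]{XYBX}.

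\begin{oldthm}[\cite{XYBX}]\label{old}
(1) If $\#J=M_p$, then Inverse Problem \ref{ip} has at most one solution. If $q^*\in L^p(0,1)$ and $\#J=M_p-1$, then some other element of $\cX_p$ has the same data as $\bq^*$. Its Robin parameter may differ from $\beta^*$.

(2) Let $l\in\N$, $\beta^*=\infty$, $p=2$, $q^*\in L^2(0,1)$ and $\#J=M_2$. Then Inverse Problem \ref{ip} is solvable and bi-Lipschitz stable in a small neighborhood of $\bq^*$. The eigenvalues are measured in $\ell^2$, after the mean of $q-q^*$ is split off.
\end{oldthm}

Our first result describes the whole isospectral set
$$\Iso_p:=\{\bq\in\cX_p\mid \lambda_n=\lambda_n^*\ \text{for all } n\}.$$
Let $\Pol_M$ be the space of real polynomials of degree less than $M$, with $\Pol_0=\{0\}$, and put
$$\Pi_p:=\{P\in\Pol_{M_p}\mid 1+P(\lambda_n^*)/\kappa_n^*>0\ \text{for all }n\}.$$

\begin{theorem}\label{T1}
Let $l\ge-\frac12$ and $p\in[1,+\infty]$.

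(1) The set $\Pi_p$ is the interior of a bounded convex polytope in $\Pol_{M_p}$, and $0\in\Pi_p$. There is a bijection $P\mapsto(q_P,\beta_P)$ of $\Pi_p$ onto $\Iso_p$ such that the norming constants of $(q_P,\beta_P)$ satisfy
\begin{equation}\label{tau}
\frac{\tau_n^*}{\tau_n}=1+\frac{P(\lambda_n^*)}{\kappa_n^*},\quad n\in\N .
\end{equation}
Thus the reciprocals of any $M_p$ norming constants are global affine coordinates on $\Iso_p$.

(2) Let $P\in\Pi_p$ have the leading term $c\lambda^d$, $c\neq0$, and put $\rho:=\nu-2d$. Then $q_P-q^*$ is continuous on $(\frac12,1]$ and
\begin{equation}\label{mid}
q_P(x)-q^*(x)=(-1)^{d+1}\frac{2^{\rho+1}c}{\Gamma(\rho)}\big(x-\tfrac12\big)^{\rho-1}(1+o(1)),\quad x\downarrow\tfrac12 .
\end{equation}
\end{theorem}

Consequently, the number of norming constants needed depends only on the behavior of $q-q^*$ at the midpoint.

\begin{theorem}\label{T2}
Let $s\ge0$ and $N_s:=\max\{0,\lceil(\nu-s)/2\rceil\}$. Suppose that $\bq\in\Iso_1$ and
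\begin{equation}\label{loc}
\liminf_{t\downarrow0}\ t^{-s}\int_{1/2}^{1/2+t}|q(x)-q^*(x)|\dd x=0 .
\end{equation}
If $\tau_j=\tau_j^*$ for $N_s$ indices $j$, then $\bq=\bq^*$. If $N_s\ge1$, this is false for every model and every choice of $N_s-1$ indices.
\end{theorem}

By H\"older's inequality, Theorem \ref{T2} contains the uniqueness in Theorem \ref{old}: take $s=1-1/p$, or $s$ slightly less than $1$ if $p=\infty$. It also shows that the spectrum alone suffices if $q-q^*$ is of class $C^k$ near $\frac12$ for some integer $k\ge\max\{0,\nu-1\}$.

Theorem \ref{old} does not say what happens when the Robin parameter is known. It turns out that the last norming constant is then needed only to choose between two potentials.

\begin{theorem}\label{T3}
Let $\beta^*\in\R$, $p\in[1,+\infty]$ and $M_p\ge1$. Then
\begin{equation}\label{beta}
\beta_P=\beta^*+\sum_{n=1}^\infty\frac1{(\kappa_n^*)^2\tau_n^*}\,\frac{P(\lambda_n^*)}{\kappa_n^*+P(\lambda_n^*)} .
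\end{equation}
This function is strictly concave on $\Pi_p$ and tends to $-\infty$ at the boundary. Moreover:

(1) It attains its maximum at exactly one point. Every lower level set is homeomorphic to the sphere $S^{M_p-1}$.

(2) Let $\#J=M_p-1$ and $R(\lambda):=\prod_{j\in J}(\lambda-\lambda_j^*)$. If $\sum_nR(\lambda_n^*)/((\kappa_n^*)^3\tau_n^*)\ne0$, there is exactly one $q\ne q^*$ such that $(q,\beta^*)\in\Iso_p$ and $\tau_j=\tau_j^*$ for $j\in J$. If the sum vanishes, there is none.
\end{theorem}

We turn to stability and solvability for $1\le p<\infty$. The extension of Theorem \ref{old} (2) to noninteger $l$ and to the Robin case is left open in \cite[Remark 5.1]{XYBX}. Define
\begin{equation}\label{Ta}
T_\alpha k:=\Big\{\int_0^\pi k(t)\cos\big((n+\alpha)t\big)\dd t\Big\}_{n\ge1},\qquad \cF_{p,\alpha}:=T_\alpha\big(L^p(0,\pi)\big),
\end{equation}
and give $\cF_{p,\alpha}$ the quotient norm. Thus $\cF_{p,0}$ consists of the cosine coefficients of $L^p$ functions, and $\cF_{2,0}=\ell^2$. Put
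$$m(\bq):=2\gamma+\int_{1/2}^1h(x)\dd x,\qquad
\cS_J(\bq):=\big(m(\bq),\{\lambda_n-\lambda_n^*-m(\bq)\}_{n\ge1},\{\tau_j-\tau_j^*\}_{j\in J}\big).$$
We call the case $\delta=1$, $l\le-1/p$ \emph{exceptional}. It occurs only for $p\ge2$ and $l<0$, and then $M_p=M_1=0$.

\begin{theorem}\label{T4}
Let $l\ge-\frac12$, $1\le p<\infty$ and $\#J=M_p$. Then $\cS_J$ is an injective $C^1$ map from $\cX_p$ to $\mathcal Y:=\R\oplus\cF_{p,\alpha}\oplus\R^{M_p}$. For every bounded set $\mathcal K\subset\cX_p$ (relatively weakly compact, if $p=1$) there are $C_1,C_2>0$ such that
\begin{equation}\label{lip}
C_1\|\bq_1-\bq_2\|_{\cX_p}\le\|\cS_J(\bq_1)-\cS_J(\bq_2)\|_{\mathcal Y}\le C_2\|\bq_1-\bq_2\|_{\cX_p},\quad \bq_1,\bq_2\in\mathcal K .
\end{equation}
Outside the exceptional case, $\cS_J$ is a diffeomorphism of $\cX_p$ onto an open subset of $\mathcal Y$.
\end{theorem}

The next theorem says exactly when the data space may be replaced by the classical one.

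\begin{theorem}\label{T5}
Let $1<p<\infty$.

(1) If $\nu-1+1/p\notin2\Z$, then $\cF_{p,\alpha}=\cF_{p,0}$ with equivalent norms.

(2) Let $\nu-1+1/p\in2\Z$. For every finite $J$, every $(q,\beta)\in\cX_p$ and every $c>0$, there are $(q_k,\beta)\in\cX_p$ such that $\|q_k-q\|_{L^p}=c$ and $\cS_J(q_k,\beta)\to\cS_J(q,\beta)$ in $\R\oplus\cF_{p,0}\oplus\R^{\#J}$.
\end{theorem}

Hence, for $p=2$, the estimate \eqref{lip} holds with $\ell^2$ unless $l\in\{-\frac12,\frac32,\frac72,\dots\}$ in the Dirichlet case or $l\in\{\frac12,\frac52,\dots\}$ in the Robin case. For these values of $l$, no finite number of norming constants makes the inverse map continuous at a single point.

Finally, we decide which data occur. By Theorem \ref{T4}, it is necessary that $\{\lambda_n-\lambda_n^*-m\}\in\cF_{p,\alpha}$ for some $m\in\R$. Adding $2m$ to $q^*$ on $(\frac12,1)$ reduces this to $m=0$. Put
$$A(\lambda):=\phi(\tfrac12,\lambda),\quad B(\lambda):=\phi'(\tfrac12,\lambda),\quad u^*(\lambda):=\psi^*(\tfrac12,\lambda).$$
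The functions $A$ and $B$ are the same for all elements of $\cX_1$. Let $\mu_1<\mu_2<\cdots$ be the zeros of $A$, and fix a real $\mu_0<\mu_1$. From a given sequence $\{\lambda_n\}$ we form
\begin{equation}\label{u0}
\begin{gathered}
\Delta(\lambda):=\Delta^*(\lambda)\prod_{n=1}^\infty\frac{\lambda_n-\lambda}{\lambda_n^*-\lambda},\qquad
\theta_k:=\frac{\Delta(\mu_k)-\Delta^*(\mu_k)}{\dot A(\mu_k)B(\mu_k)},\\
u_0(\lambda):=u^*(\lambda)+A(\lambda)\sum_{k=1}^\infty\Big(\frac{\lambda-\mu_0}{\mu_k-\mu_0}\Big)^{M_p}\frac{\theta_k}{\lambda-\mu_k},\\
v_0:=\frac{\Delta-u_0B}A,\qquad \kappa_n^0:=\frac{u_0A-v_0B}{A^2+B^2}(\lambda_n).
\end{gathered}
\end{equation}

\begin{theorem}\label{T6}
Let $l\ge-\frac12$, $1\le p<\infty$, and let $\lambda_1<\lambda_2<\cdots$ satisfy $\{\lambda_n-\lambda_n^*\}\in\cF_{p,\alpha}$. Then $u_0$ and $v_0$ are well-defined entire functions. In the exceptional case, the series $\sum_k\theta_k$ converges, and no element of $\cX_p$ has the spectrum $\{\lambda_n\}$ unless its sum is zero. In that case, assume that the sum is zero.

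The elements of $\cX_p$ with the spectrum $\{\lambda_n\}$ correspond bijectively to the polynomials $P\in\Pol_{M_p}$ such that
\begin{equation}\label{pos}
(-1)^{n-1}\big(\kappa_n^0+P(\lambda_n)\big)>0,\quad n\in\N .
\end{equation}
For each $P\in\Pol_{M_p}$, all but finitely many of these inequalities hold automatically. If $\#J=M_p$ and numbers $\tau_j>0$, $j\in J$, are also given, then Inverse Problem \ref{ip} is solvable if and only if \eqref{pos} holds for the $P\in\Pol_{M_p}$ with $P(\lambda_j)=-\kappa_j^0-\dot\Delta(\lambda_j)/\tau_j$, $j\in J$.
\end{theorem}

Formula \eqref{u0} follows the interpolation method of \cite{MP,But}, and \eqref{pos} is the counterpart of the criterion in \cite{HM}. Convexity in the spectral measure was used for half-line isospectral sets in \cite{GS2}. We make no claim about stability or solvability for $p=\infty$.

Section \ref{sec2} studies the values of $\psi$ and $\psi'$ at the midpoint. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{sec3}, Theorems \ref{T4} and \ref{T5} in Section \ref{sec4}, and Theorem \ref{T6} in Section \ref{sec5}. Appendix \ref{app} supplies an inverse theorem for $L^1$ potentials and the properties of $T_\alpha$.

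\section{Cauchy data at the midpoint}\label{sec2}

We write $a=\frac12$, $\lambda=z^2$ and $\eta(z):=|z|^{-1}\ln(1+|z|)$. Asymptotic formulas refer to $\re z\ge0$, $|z|\to\infty$. An estimate containing $\eps$ is meant for every small $\eps>0$. When an even or odd function of $z$ is under discussion, $\cs$ stands for $\cos$ or $\sin$, respectively.

By \cite[Lemma 2.2]{KST} and Hankel's asymptotics for Bessel functions,
\begin{equation}\label{phi}
\begin{aligned}
\phi(x,z^2)&=z^{-l-1}\big[\sin(zx-\tfrac{\pi l}2)+O(\eta(z)\e^{x|\im z|})\big],\\
\phi'(x,z^2)&=z^{-l}\big[\cos(zx-\tfrac{\pi l}2)+O(\eta(z)\e^{x|\im z|})\big]
\end{aligned}
\end{equation}
for $a\le x\le1$. Hence
\begin{equation}\label{Del}
\Delta(z^2)=z^{-l-\delta}\big[\sin(z-\pi\alpha)+O(\eta(z)\e^{|\im z|})\big].
\end{equation}
Rouch\'e's theorem, Cauchy's estimates and \eqref{kt} then give (cf. \cite[Theorem 2.5]{KST})
\begin{equation}\label{asy}
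\begin{gathered}
\sqrt{\lambda_n}=\pi(n+\alpha)+O(\eta(n)),\qquad \tau_n=\tfrac12(\pi n)^{-2l-2}\big(1+O(\eta(n))\big),\\
\kappa_n=(-1)^{n-1}(\pi n)^{\nu+1}\big(1+O(\eta(n))\big).
\end{gathered}
\end{equation}
All these estimates are uniform on bounded subsets of $\cX_1$. On the large circles $\mathcal C_n:=\{|z|=\pi(n+\alpha+\frac12)\}$ we have $|\Delta|\ge c|z|^{-l-\delta}\e^{|\im z|}$. So, by Liouville's theorem, two entire functions of $\lambda$ that satisfy \eqref{Del} and have the same zeros coincide.

The \emph{Cauchy pair} of $\bq$ is $(u,v):=(\psi(a,\cdot),-\psi'(a,\cdot))$. Clearly $\Delta=uB+vA$ and
\begin{equation}\label{kap}
\big(u(\lambda_n),v(\lambda_n)\big)=\kappa_n\big(A(\lambda_n),-B(\lambda_n)\big).
\end{equation}
The functions $A$ and $B$ have no common zeros. Therefore two pairs of entire functions give the same $uB+vA$ if and only if they differ by $(PA,-PB)$ with an entire $P$. For $\bq_1,\bq_2\in\cX_1$, the Lagrange identity reads
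\begin{equation}\label{lag}
u_1v_2-u_2v_1=\beta_2-\beta_1+\int_a^1(q_2-q_1)\psi_1\psi_2\dd x,
\end{equation}
where $\beta_2-\beta_1:=0$ if $\delta=1$.

A pair $(u,v)$ of real entire functions of $\lambda$ is called \emph{$p$-admissible} if each of
$$z^{1+\delta}(u-u^*)(z^2),\qquad z^{\delta}(v-v^*)(z^2)$$
has the form $\int_0^ak(t)\cs(zt)\dd t$ with $k\in L^p(0,a)$. The first lemma refines the use of Poisson's integral and the Paley--Wiener theorem in \cite[Section 4]{XYBX}.

\begin{lemma}\label{PW}
Let $b,\rho>0$, $c\in\R$ and $\sigma\in\{0,\rho\}$. Let $E$ be a real entire function, even or odd, such that
$$E(z)=cz^{-\rho}\cs(zb-\tfrac{\pi\rho}2)+O(|z|^{-1-\sigma+\eps}\e^{b|\im z|}).$$
Then
$$E(z)=\int_0^b\Big(\frac{c(b-t)^{\rho-1}}{\Gamma(\rho)}+k(t)\Big)\cs(zt)\dd t,$$
where $k\in L^r(0,b)$ for all $r<\infty$. If $\sigma=\rho$, then $k$ is continuous and $k(t)=O((b-t)^{\rho-\eps})$.
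\end{lemma}

\begin{proof}
Let $k_0(t):=\frac c{\Gamma(\rho)}\big(\frac{b^2-t^2}{2b}\big)^{\rho-1}$, multiplied by $t/b$ in the odd case. It differs from $c(b-t)^{\rho-1}/\Gamma(\rho)$ by a continuous function which is $O((b-t)^\rho)$. By Poisson's formula, $\int_0^bk_0(t)\cs(zt)\dd t$ is a multiple of $z^{1/2-\rho}J_{\rho\mp1/2}(bz)$. By Hankel's formula, it equals $cz^{-\rho}[\cs(zb-\frac{\pi\rho}2)+O(|z|^{-1}\e^{b|\im z|})]$. Subtracting it, we may assume that $c=0$.

Now $E$ lies in every Lebesgue space on $\R$ with exponent greater than $1$, and the Paley--Wiener and Hausdorff--Young theorems give the first claim. If $\sigma=\rho$, then $E\in L^1(\R)$. So $k$ is continuous and is a constant multiple of $\int_\R E(z)\e^{\ii zt}\dd z$. Moving the path to $\im z=1/(b-t)$ gives the bound.
\end{proof}

\begin{lemma}\label{adm}
If $(u,v)$ is $p$-admissible and $P\in\Pol_{M_p}$, then $(u+PA,v-PB)$ is $p$-admissible.
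\end{lemma}

\begin{proof}
Let $0\le d<M_p$ and $\rho=\nu-2d$. By \eqref{phi}, the functions $z^{1+\delta+2d}A(z^2)$ and $z^{\delta+2d}B(z^2)$ satisfy the hypothesis of Lemma \ref{PW} with $b=a$, $c=\pm1$ and $\sigma=\rho$. Also, $(a-t)^{\rho-1}\in L^p(0,a)$.
\end{proof}

\begin{lemma}\label{key}
Let $\psi_1,\psi_2$ correspond to $\bq_1,\bq_2\in\cX_1$, and let $\Delta$ correspond to $\bq_1$. Let $h\in L^1(a,1)$ and $\gamma$ be real, with $\gamma=0$ if $\delta=1$. Suppose that
$$F(\lambda):=\gamma+\int_a^1h\psi_1\psi_2\dd x=-P(\lambda)\Delta(\lambda)$$
for an entire $P$. If $P=0$, then $h=0$ and $\gamma=0$. Otherwise $P$ is a polynomial with leading term $c\lambda^d$, where $\rho:=\nu-2d>0$, and $h$ is continuous on $(a,1]$ and behaves like the right-hand side of \eqref{mid}. In particular, $h\in L^p$ if and only if $P\in\Pol_{M_p}$.
\end{lemma}

\begin{proof}
Multiplying the transformation operator representations of $\psi_1$ and $\psi_2$ gives, with a continuous kernel $N$,
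$$2(-z^2)^\delta(\psi_1\psi_2)(1-y,z^2)=(-1)^\delta+\cos2zy+\int_0^yN(y,t)\cos2zt\dd t,\quad 0\le y\le a;$$
see \cite[Lemma 5.2]{Hor} and \cite[Lemma A.2]{XYBX}. Hence
$$2(-z^2)^\delta F(z^2)=\gamma_1+\int_0^ag(t)\cos2zt\dd t,$$
where $\gamma_1=2\gamma+(-1)^\delta\int_a^1h$ and
\begin{equation}\label{vol}
g(t)=h(1-t)+\int_t^aN(y,t)h(1-y)\dd y .
\end{equation}
Since $F$ vanishes at the zeros of $\Delta$, the Riemann--Lebesgue lemma gives $\gamma_1=0$. If $P=0$, then $g=0$. The Volterra equation \eqref{vol} yields $h=0$, and then $\gamma=0$.

Let $P\ne0$. We have $z^{2\delta}F=o(\e^{|\im z|})$, so $P=o(|z|^\nu)$ on the circles $\mathcal C_n$. Thus $P$ is a polynomial and $\rho>0$. By \eqref{Del},
$$2(-z^2)^\delta F(z^2)=2(-1)^{d+1}c\,z^{-\rho}\cos(z-\tfrac{\pi\rho}2)+O(|z|^{-1-\rho+\eps}\e^{|\im z|}).$$
Lemma \ref{PW} with $b=1$ shows that $g$ is continuous on $[0,a)$ and
$$g(t)=(-1)^{d+1}\frac{2^{\rho+1}c}{\Gamma(\rho)}(a-t)^{\rho-1}+O((a-t)^{\rho-\eps}).$$
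The resolvent kernel of \eqref{vol} is continuous. Therefore $h(1-t)-g(t)$ is continuous and is $O((a-t)^\rho)$.
\end{proof}

The next result reduces the existence of a potential to a sign condition.

\begin{proposition}\label{exist}
Let $(u,v)$ be $p$-admissible, and suppose that $D:=uB+vA$ has only real simple zeros $\lambda_1<\lambda_2<\cdots$. Define $\kappa_n$ by \eqref{kap}. Then $(u,v)$ is the Cauchy pair of an element of $\cX_p$ if and only if $(-1)^{n-1}\kappa_n>0$ for all $n$. This element is unique.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{lag} and Lemma \ref{key}. The function $D$ satisfies \eqref{Del}, so it is positive near $-\infty$, and $(-1)^n\dot D(\lambda_n)>0$. Thus the condition means that $\kappa_n\dot D(\lambda_n)<0$, and it is necessary by \eqref{kt}.

For sufficiency we use the following fact. Let $G$ be a real meromorphic function whose poles are real and simple, with negative residues. If $G=O(|\lambda|^{1/2})$ on a sequence of circles tending to infinity, then $G$ is a Herglotz function. To see this, integrate $G(\zeta)/((\zeta-\lambda)(\zeta-\bar\lambda))$ over these circles.

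Choose $t\in\R$ such that $B_t:=B+tA$ vanishes at no $\lambda_n$, and put $v_t:=v-tu$. Then $D=uB_t+v_tA$ and $v_t(\lambda_n)=-\kappa_nB_t(\lambda_n)\ne0$. The function $G:=-B_tv_t/D$ has the residue $\kappa_nB_t(\lambda_n)^2/\dot D(\lambda_n)<0$ at $\lambda_n$, and it is $O(|z|)$ on $\mathcal C_n$. Hence $G$ is a Herglotz function, and so is
$$-\frac1G=\frac u{v_t}+\frac A{B_t}.$$
Let $\zeta$ be a zero of $v_t$. It is not one of the $\lambda_n$, so $u(\zeta)B_t(\zeta)=D(\zeta)\ne0$. Thus $u$ and $v$ have no common zeros, and $A/B_t$ is regular at $\zeta$. It follows that $\zeta$ is a real simple pole of $u/v_t$ with negative residue. By \eqref{SC} below, $u/v_t=O(1/|z|)$ on the circles $|z|=\pi(2n+1-\delta)$. So $u/v_t$ is a Herglotz function. The same is then true of $-v/u=-v_t/u-t$, and Lemma \ref{cauchy} (2) completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{sec3}

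In this section all operators have the eigenvalues $\lambda_n=\lambda_n^*$, and so $\Delta=\Delta^*$. We put $t_n(P):=1+P(\lambda_n)/\kappa_n^*$. By \eqref{asy},
\begin{equation}\label{tn}
t_n(P)-1=O(n^{-1-\eps_0})
\end{equation}
for some $\eps_0>0$, uniformly on bounded subsets of $\Pol_{M_1}$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\bq\in\Iso_p$. Its Cauchy pair is $(u^*+PA,v^*-PB)$ for some entire $P$. Identity \eqref{lag} becomes
$$\beta-\beta^*+\int_a^1(q-q^*)\psi^*\psi\dd x=-P\Delta .$$
Lemma \ref{key} gives $P\in\Pol_{M_p}$ and assertion (2). By \eqref{kap} we have $\kappa_n=\kappa_n^*+P(\lambda_n)$, and by \eqref{kt} we have $\kappa_n\tau_n=\kappa_n^*\tau_n^*$. This proves \eqref{tau} and shows that $P\in\Pi_p$.

Conversely, let $P\in\Pi_p$. The pair $(u^*+PA,v^*-PB)$ is $p$-admissible by Lemma \ref{adm}. It has $D=\Delta^*$, and its numbers $\kappa_n=\kappa_n^*t_n(P)$ have the signs of $\kappa_n^*$. By Proposition \ref{exist}, it is the Cauchy pair of exactly one element of $\cX_p$, and this element lies in $\Iso_p$. The statement on coordinates follows from Lagrange interpolation.

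The set $\{P\in\Pol_{M_p}\mid t_n(P)\ge0\text{ for all }n\}$ is closed and convex, and it contains $0$. If $P\ne0$, then $P(\lambda_n)$ eventually has a fixed sign, while the $\kappa_n^*$ alternate. So this set contains no ray issuing from $0$, and it is compact. Take an open ball containing it. By \eqref{tn}, there is $N$ such that $t_n>0$ on the ball for $n>N$. The convex set $\{t_1>0,\dots,t_N>0\}$ meets the ball exactly in $\Pi_p$, which is relatively compact in the ball. Hence it equals $\Pi_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\bq=(q_P,\beta_P)$ with $P\in\Pi_1$. If $P$ has degree $d$, then by \eqref{mid} the integral in \eqref{loc} is asymptotic to a positive multiple of $t^{\nu-2d}$. So \eqref{loc} holds if and only if $P\in\Pol_{N_s}$. By \eqref{tau}, $\tau_j=\tau_j^*$ if and only if $P(\lambda_j)=0$. Hence $N_s$ such equalities force $P=0$. If $\#J=N_s-1$, a small multiple of $\prod_{j\in J}(\lambda-\lambda_j)$ gives a counterexample.
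\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\bq=(q_P,\beta_P)$, consider $G(\lambda):=\phi(1,\lambda)/\Delta(\lambda)$. It is $O(1/|z|)$ on $\mathcal C_n$, and $\phi(1,\lambda_n)=1/\kappa_n$. So \eqref{kt} gives
$$G(\lambda)=\sum_{n=1}^\infty\frac{w_n}{\lambda_n-\lambda},\qquad w_n:=\frac1{\kappa_n^2\tau_n}=\frac{w_n^*}{t_n(P)} .$$
The sequence $w_n^*$ is bounded by \eqref{asy}. Hence $\sum_n|w_n^*-w_n|<\infty$ by \eqref{tn}.

Let $\lambda=-k^2$ with $k\to+\infty$. By \eqref{phi}, the function $y:=\phi'/\phi-k$ is $O(\ln k)$ on $[a,1]$. It satisfies $y'=V-2ky-y^2$, where $V=l(l+1)x^{-2}+q$. Therefore
$$y(1)=\e^{-k}y(a)+\int_a^1\e^{-2k(1-x)}(V-y^2)\dd x\to0 .$$
This means that $1/G(-k^2)=k+\beta_P+o(1)$. The same holds for the model, so
$$\beta_P-\beta^*=\lim_{k\to\infty}k^2\big(G^*(-k^2)-G(-k^2)\big)=\sum_{n=1}^\infty w_n^*\Big(1-\frac1{t_n(P)}\Big).$$
This is \eqref{beta}.

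The function $1-1/t$ is strictly concave for $t>0$. Each $t_n$ is affine, and on any segment some $t_n$ is nonconstant. So $\beta_P$ is strictly concave. By \eqref{tn}, the terms of the series are bounded above on $\Pi_p$ by a summable sequence. At each boundary point some $t_n$ vanishes, and thus $\beta_P\to-\infty$ there. It follows that the maximum is attained at a single point. Each lower level set is the boundary of a compact convex set with nonempty interior, which proves (1).

The equalities $\tau_j=\tau_j^*$, $j\in J$, mean that $P=cR$. On the interval $\{c\mid cR\in\Pi_p\}$, the function $c\mapsto\beta_{cR}$ is strictly concave and tends to $-\infty$ at both ends. It takes the value $\beta^*$ exactly once for $c\ne0$ if its derivative at $0$ is nonzero, and never otherwise. That derivative is $\sum_nw_n^*R(\lambda_n)/\kappa_n^*$, which proves (2).
\end{proof}

\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{sec4}

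Following the approach of \cite{PT}, we write $\cS_J$ as a compact perturbation of a linear map. Put
$$(Th)_n:=(-1)^\delta\int_a^1h(x)\cos\big(2\pi(n+\alpha)(1-x)\big)\dd x,\qquad \cL(h,\gamma):=\Big(2\gamma+\int_a^1h,\ Th,\ 0\Big).$$
Up to a constant factor and the substitution $t=2\pi(1-x)$, the operator $T$ is $T_\alpha$.

\begin{lemma}\label{dec}
For every finite $J$ and every $\bq\in\cX_p$,
\begin{equation}\label{rn}
r_n(\bq):=\lambda_n-\lambda_n^*-m(\bq)-(Th)_n=O(\eta(n)).
\end{equation}
The map $\cN:=\cS_J-\cL$ is $C^1$ from $\cX_p$ to $\R\oplus\cF_{p,\alpha}\oplus\R^{\#J}$, and each $D\cN(\bq)$ is compact. Both $\cN$ and $D\cN$ take weakly convergent sequences to norm convergent sequences.
\end{lemma}

\begin{proof}
By the implicit function theorem, each $\lambda_n$ and $\tau_n$ is a smooth function of $\bq$. Their gradients are built from products of solutions of \eqref{eq} on $[a,1]$ and of their $\lambda$-derivatives. If $\bq_k\rightharpoonup\bq$, these solutions converge uniformly in $x$ and locally uniformly in $\lambda$, as one sees from their Volterra equations. So $\lambda_n$, $\tau_n$ and their gradients converge, the latter in norm.

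Put $g_n(x):=\phi(x,\lambda_n)^2/\tau_n$. First-order perturbation theory gives
$$D\lambda_n(\bq)[h,\gamma]=\gamma g_n(1)+\int_a^1hg_n\dd x .$$
By \eqref{phi} and \eqref{asy},
$$g_n(x)=1+(-1)^\delta\cos\big(2\pi(n+\alpha)(1-x)\big)+O(\eta(n)),\quad a\le x\le1,$$
uniformly on bounded sets of $\bq$. The finitely many small $n$ cause no difficulty, because $\lambda_n$ stays bounded and $\tau_n\ge\int_0^a\phi(x,\lambda_n)^2\dd x$. Thus $\|Dr_n(\bq)\|\le C\eta(n)$ on bounded sets. Since $r_n(\bq^*)=0$, also $|r_n(\bq)|\le C\eta(n)$.

We have $\{\eta(n)\}\in\ell^r$ for every $r>1$. By dominated convergence, $\bq\mapsto\{r_n(\bq)\}$ has all the stated properties as a map into $\ell^r$. It remains to apply Lemma \ref{cosine} (3).
\end{proof}

\begin{lemma}\label{inj}
If $\#J=M_p$, then $D\cS_J(\bq)$ is injective for every $\bq\in\cX_p$.
\end{lemma}

\begin{proof}
Let $(h,\gamma)$ lie in the kernel, and let $\partial$ denote the derivative in this direction. Then $\partial\lambda_n=0$ for all $n$, so $\partial\Delta$ vanishes at every $\lambda_n$. The Volterra equation for $\psi$ gives
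$$\partial u=O(|z|^{-1-\delta}\e^{a|\im z|}),\qquad \partial v=O(|z|^{-\delta}\e^{a|\im z|}).$$
Hence the entire function $\partial\Delta/\Delta=(B\,\partial u+A\,\partial v)/\Delta$ is $O(1/|z|)$ on $\mathcal C_n$, and it vanishes. Therefore $(\partial u,\partial v)=(PA,-PB)$ with an entire $P$. Differentiating \eqref{lag}, we obtain
$$\gamma+\int_a^1h\psi^2\dd x=u\,\partial v-v\,\partial u=-P\Delta .$$
By Lemma \ref{key}, $P\in\Pol_{M_p}$. Differentiating \eqref{kap} and \eqref{kt} gives $\partial\kappa_j=P(\lambda_j)$ and $\partial(\kappa_j\tau_j)=0$. For $j\in J$ we have $\partial\tau_j=0$, and so $P(\lambda_j)=0$. Thus $P=0$, and Lemma \ref{key} gives $(h,\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The map is $C^1$ by Lemma \ref{dec}. It is injective by Theorem \ref{T1}, since any element of $\cX_p$ can serve as the model.

Let $K:=\dim\ker T$. The map $(h,\gamma)\mapsto Th$ is onto $\cF_{p,\alpha}$, and its kernel has dimension $K+1-\delta$. So $\cL$ is a Fredholm operator of index $K-\delta-M_p$. Since $2\alpha=\nu-1+2\delta$, Lemma \ref{cosine} (1) gives $K=M_p+\delta$, except that $K=M_p=0$ in the exceptional case. By Lemmas \ref{dec} and \ref{inj}, every $D\cS_J(\bq)$ is an injective Fredholm operator, and hence it is bounded below. Outside the exceptional case its index is zero, so it is an isomorphism. The last assertion now follows from the inverse function theorem.

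The union of the segments joining points of $\mathcal K$ is relatively weakly sequentially compact. By Lemma \ref{dec}, $D\cS_J$ is bounded on it, which gives $C_2$. Suppose that no $C_1$ exists. Then there are $\bq_k\ne\tilde\bq_k$ in $\mathcal K$ such that
\begin{equation}\label{contra}
\|\cS_J(\bq_k)-\cS_J(\tilde\bq_k)\|=o(\|\bq_k-\tilde\bq_k\|).
\end{equation}
We may assume that $\bq_k\rightharpoonup\bq$ and $\tilde\bq_k\rightharpoonup\tilde\bq$. Each coordinate of $\cS_J$ is weakly sequentially continuous, so $\cS_J(\bq)=\cS_J(\tilde\bq)$ and $\bq=\tilde\bq$. By Lemma \ref{dec}, $D\cS_J$ tends in norm to $D\cS_J(\bq)$, uniformly on the segments $[\bq_k,\tilde\bq_k]$. Therefore
$$\cS_J(\bq_k)-\cS_J(\tilde\bq_k)=D\cS_J(\bq)[\bq_k-\tilde\bq_k]+o(\|\bq_k-\tilde\bq_k\|).$$
Since $D\cS_J(\bq)$ is bounded below, this contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
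The numbers $\nu-1+1/p$ and $2\alpha+1/p$ differ by $2\delta$. So (1) follows from Lemma \ref{cosine} (2) and the open mapping theorem.

In case (2), the operator $T:L^p\to\cF_{p,0}$ has a finite-dimensional kernel and a nonclosed range. A closed complement of the kernel therefore contains functions $h_k$ with $\|h_k\|_{L^p}=c$ and $Th_k\to0$ in $\cF_{p,0}$. Any weak limit point of $\{h_k\}$ lies in both the kernel and the complement, so $h_k\rightharpoonup0$. Put $q_k:=q+h_k$. Then $\cL(h_k,0)\to0$, and $\cN(q_k,\beta)\to\cN(q,\beta)$ by Lemma \ref{dec}. Since $\cF_{p,\alpha}$ embeds continuously in $\cF_{p,0}$, the claim follows.
\end{proof}

\begin{remark}
By \eqref{tau} and Theorem \ref{T4} with $p=1$, the map $P\mapsto(q_P,\beta_P)$ is continuous into $\cX_1$. By invariance of domain, the $M_p$ norming constants cannot be replaced by any $M_p-1$ continuous real functions on $\cX_1$.
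\end{remark}

\section{Proof of Theorem \ref{T6}}\label{sec5}

The proof consists in finding all $p$-admissible solutions of the linear equation
\begin{equation}\label{lin}
uB+vA=\Delta
\end{equation}
and then applying Proposition \ref{exist}. From \eqref{phi} we have
$$\sqrt{\mu_k}=2\pi(k+\tfrac l2)+o(1),\qquad |\dot A(\mu_k)|\asymp k^{-l-2},\qquad |B(\mu_k)|\asymp k^{-l}.$$
Let $\{\zeta_k\}$ be either $\{\mu_k\}$ or the spectrum of an element of $\cX_1$. If $|\sigma|<1$ and $|z-\sqrt{\zeta_k}|\ge1$ for all $k$, then
\begin{equation}\label{sum}
\sum_{k=1}^\infty\frac{k^\sigma}{|z^2-\zeta_k|}=O(|z|^{\sigma-1}\ln|z|).
\end{equation}
Indeed, $|z^2-\zeta_k|\ge c(|z|+k)\big(1+\big||z|-\sqrt{|\zeta_k|}\big|\big)$. The excluded discs are eventually disjoint. So the bounds for entire functions derived below from \eqref{sum} extend into these discs by the maximum principle.

\smallskip
\textbf{Step 1. Construction of one solution.}
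Choose $h\in L^p(a,1)$ with $Th=\{\lambda_n-\lambda_n^*\}$. Subtract its mean value, which changes $(Th)_n$ by $O(1/n)$. The element $\bq^\circ:=(q^*+h,\beta^*)$ then has $m(\bq^\circ)=0$, and \eqref{rn} gives $\lambda_n-\lambda_n^\circ=O(\eta(n))$. Its Cauchy pair $(u^\circ,v^\circ)$ is $p$-admissible by Lemma \ref{cauchy} (1).

By Liouville's theorem, $\Delta^\circ=\Delta^*\prod_n\frac{\lambda_n^\circ-\lambda}{\lambda_n^*-\lambda}$. Hence $\Delta=\Delta^\circ\prod_n\big(1+\frac{\lambda_n-\lambda_n^\circ}{\lambda_n^\circ-\lambda}\big)$, and \eqref{sum} yields
$$\Delta-\Delta^\circ=O(|z|^{-l-\delta-2+\eps}\e^{|\im z|}),\qquad
\theta_k^\circ:=\frac{(\Delta-\Delta^\circ)(\mu_k)}{\dot A(\mu_k)B(\mu_k)}=O(k^{\nu+\eps}).$$
Let $N$ be the integer with $-1\le\nu-2N<1$. Then $N\ge0$, except that $N=-1$ when $\delta=1$ and $l<0$. By \eqref{sum},
$$\Theta_0(\lambda):=\sum_{k=1}^\infty\Big(\frac{\lambda-\mu_0}{\mu_k-\mu_0}\Big)^N\frac{\theta_k^\circ}{\lambda-\mu_k}=O(|z|^{\nu-1+\eps})$$
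outside the excluded discs. Put $\theta:=0$ if $N\ge0$, and $\theta:=\sum_k\theta_k^\circ$ if $N=-1$. The only possible poles of $\Theta:=\Theta_0+\theta/(\lambda-\mu_0)$ are the points $\mu_k$, $k\ge1$, with residues $\theta_k^\circ$. Therefore
$$u:=u^\circ+A\Theta,\qquad v:=v^\circ-B\Theta+\frac{\Delta-\Delta^\circ}A$$
are real entire functions, and they satisfy \eqref{lin}. The estimates above and \eqref{phi} give
\begin{align*}
z^{1+\delta}(u-u^\circ)&=\theta z^{-l-1}\cos\big(za-\tfrac{\pi(l+1)}2\big)+O(|z|^{-1+\eps}\e^{a|\im z|}),\\
z^{\delta}(v-v^\circ)&=\theta z^{-l-1}\sin\big(za-\tfrac{\pi(l+1)}2\big)+O(|z|^{-1+\eps}\e^{a|\im z|}).
\end{align*}
Apply Lemma \ref{PW} with $\rho=l+1$ and $\sigma=0$. It shows that $(u,v)$ is always $1$-admissible, and that it is $p$-admissible if $\theta=0$ or $l>-1/p$. Thus $p$-admissibility can fail only in the exceptional case with $\theta\ne0$.

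\smallskip
\textbf{Step 2. The form of all solutions.}
Let $(u,v)$ be any $p$-admissible solution of \eqref{lin}. The function $R:=(u-u^*)/A$ has the residue $\theta_k$ at $\mu_k$ and no other poles.

For $k\in L^p(0,a)$, consider the mean of
$$\e^{-a|\im z|}\Big|\int_0^ak(t)\cs(zt)\dd t\Big|$$
over the circle $|z|=r$. By H\"older's inequality, the integrand is at most $C\|k\|_{L^p}|\im z|^{1/p-1}$. Since $1/p-1>-1$, the mean is at most $C\|k\|_{L^p}r^{1/p-1}$. For smooth $k$ it is $O(1/r)$, so by density it is always $o(r^{1/p-1})$. Consequently the mean of $|R|$ over the circles $|z|=2\pi(n+\frac{l+1}2)$ is
\begin{equation}\label{mean}
o(|z|^{\nu-1+1/p}).
\end{equation}
Since $2M_p\ge\nu-1+1/p$, the integrals of $R(\zeta)(\zeta-\mu_0)^{-M_p}(\zeta-\lambda)^{-1}$ over the corresponding circles in the $\zeta$-plane tend to zero. By the residue theorem, the series in \eqref{u0} converges and
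$$(u,v)=(u_0+PA,\ v_0-PB),$$
where $P\in\Pol_{M_p}$ is the Taylor polynomial of $R$ at $\mu_0$.

In the exceptional case we have $\nu-1+1/p\le-2$. By \eqref{mean}, the integrals of $R$ itself then tend to zero. So the existence of a $p$-admissible solution forces $\sum_k\theta_k=0$. The same argument for $(u^\circ,v^\circ)$ and $\Delta^\circ$ gives $\sum_k(\theta_k-\theta_k^\circ)=0$. Hence $\sum_k\theta_k$ always converges in this case, and its sum is $\theta$.

\smallskip
\textbf{Step 3. Conclusion.}
Steps 1 and 2 show that $u_0$ and $v_0$ are entire; in the exceptional case we use them with $p=1$. Suppose that $\bq\in\cX_p$ has the spectrum $\{\lambda_n\}$. Then $m(\bq)=0$ by \eqref{rn}, and its characteristic function is $\Delta$. By Lemma \ref{cauchy} (1), its Cauchy pair is a $p$-admissible solution of \eqref{lin}. In particular, $\sum_k\theta_k=0$ is necessary in the exceptional case.

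Under the assumptions of the theorem, Steps 1 and 2 and Lemma \ref{adm} show that the $p$-admissible solutions of \eqref{lin} are exactly the pairs $(u_0+PA,v_0-PB)$ with $P\in\Pol_{M_p}$. For such a pair, \eqref{kap} holds with $\kappa_n=\kappa_n^0+P(\lambda_n)$. Proposition \ref{exist} gives the bijection and \eqref{pos}, and \eqref{kt} gives the statement on the $\tau_j$. Finally, \eqref{phi} and \eqref{SC} imply
$$\kappa_n=\frac{\lambda uA-vB}{\lambda A^2+B^2}(\lambda_n)=(-1)^{n-1}(\pi n)^{\nu+1}(1+o(1)).$$
So \eqref{pos} holds for all large $n$. \qed

\appendix
\section{Two auxiliary lemmas}\label{app}

The first lemma carries the classical two-spectra theorem from $L^2$ to $L^p$.

\begin{lemma}\label{cauchy}
Let $p\in[1,+\infty]$.

(1) If $\bq\in\cX_p$ and $m(\bq)=0$, then the Cauchy pair of $\bq$ is $p$-admissible.

(2) Let $(u,v)$ be $p$-admissible. If $u$ and $v$ have no common zeros and $-v/u$ is a Herglotz function, then $(u,v)$ is the Cauchy pair of an element of $\cX_p$.
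\end{lemma}

\begin{proof}
Put $Q(y):=l(l+1)(1-y)^{-2}+q(1-y)$ for $0\le y\le a$. Let $\beta_0:=\beta$, $Y_0(y,z^2):=\cos zy$ if $\delta=0$, and $\beta_0:=0$, $Y_0(y,z^2):=z^{-1}\sin zy$ if $\delta=1$. Then (see \cite[Chapter 1]{Mar})
$$\psi(1-y,\lambda)=Y_0(y,\lambda)+\int_0^yK(y,t)Y_0(t,\lambda)\dd t .$$
Extend $K$ to $|t|\le y$, evenly in $t$ if $\delta=0$ and oddly if $\delta=1$. The function $H(\xi,\zeta):=K(\xi+\zeta,\xi-\zeta)$ satisfies
\begin{equation}\label{gou}
H(\xi,\zeta)=\beta_0+\frac12\int_0^\xi Q+\frac{(-1)^\delta}2\int_0^\zeta Q+\int_0^\xi\!\!\int_0^\zeta Q(\xi'+\zeta')H(\xi',\zeta')\dd\zeta'\dd\xi' .
\end{equation}
In particular, $K$ is bounded in terms of $\|Q\|_{L^1}+|\beta_0|$. With $\omega:=\beta_0+\frac12\int_0^aQ$, integration by parts gives
\begin{equation}\label{SC}
\begin{gathered}
(zu,v)=(C,-S)\quad(\delta=0),\qquad (z^2u,zv)=(S,C)\quad(\delta=1),\\
S(z)=z\sin za-\omega\cos za+\int_0^af(t)\cos zt\dd t,\\
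C(z)=z\cos za+\omega\sin za+\int_0^ag(t)\sin zt\dd t .
\end{gathered}
\end{equation}
Here $(f,g)=-(K_y,K_t)(a,\cdot)$ if $\delta=0$, and $(f,g)=(K_t,K_y)(a,\cdot)$ if $\delta=1$. Thus $f$ is even and $g$ is odd on $(-a,a)$. Differentiating \eqref{gou} in $\xi$, we obtain, as in \cite{RS},
\begin{equation}\label{RSeq}
(-1)^{1+\delta}(f+g)(2\xi-a)=\frac12Q(\xi)+\int_\xi^aQ(y)K(y,2\xi-y)\dd y,\quad 0<\xi<a .
\end{equation}
The integral is a bounded function of $\xi$. Hence $q-q^*\in L^p$ if and only if $f-f^*,g-g^*\in L^p$. Since $\omega-\omega^*=m(\bq)/2$, this proves (1). It also reduces (2) to the case $p=1$.

So let $(u,v)$ have the form \eqref{SC} with $f,g\in L^1$ and satisfy the hypotheses of (2). The zeros of $u$ and $v$ are real and simple, they interlace, and the least of them is a zero of $v$. If $f,g\in L^2$, the two-spectra theorem states that a pair of the form \eqref{SC} with these properties comes from a real $Q\in L^2(0,a)$ and, if $\delta=0$, a real $\beta$. See \cite[Section 3.4]{Mar} for $\delta=1$ and \cite[Section 1.5]{FY} for $\delta=0$.

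In general, choose real $f_k,g_k\in L^2$ converging to $f,g$ in $L^1$, with $\int_0^af_k=\int_0^af$. This keeps $S(0)=0$ if $\delta=1$. By Rouch\'e's theorem, the corresponding pairs $(u_k,v_k)$ have the same interlacing property for large $k$. So they come from some $(Q_k,\beta_k)$, with kernels $K_k$. We claim that
\begin{equation}\label{Kb}
\sup_{k,y}\|K_k(y,\cdot)\|_{L^2(0,y)}<\infty .
\end{equation}

Let $\zeta_n$ be the zeros of $u$, and put $e_n:=(\dot u(\zeta_n)v(\zeta_n))^{-1/2}Y_0(\cdot,\zeta_n)$. Define $e_{n,k}$ in the same way from $(u_k,v_k)$. Let $e_n^0$ be the orthonormal basis of $L^2(0,a)$ obtained for $\omega=f=g=0$. Formula \eqref{SC} gives, uniformly in $k$ and $t\in[0,a]$,
\begin{equation}\label{en}
e_{n,k}(t)=(1+a_{n,k})e_n^0(t)+b_{n,k}\,t\,\hat e_n^0(t)+O(n^{-2}),\qquad a_{n,k},b_{n,k}=O(1/n).
\end{equation}
Here $\hat e_n^0$ is $e_n^0$ with sine and cosine interchanged, and this system is also orthonormal. Moreover, $e_{n,k}\to e_n$ uniformly for each $n$. Therefore $\sum_n\|e_{n,k}-e_n\|^2\to0$.

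If $w\in L^2(0,a)$ is orthogonal to all $e_n$, then $u(\lambda)^{-1}\int_0^awY_0(\cdot,\lambda)$ is entire and tends to zero on a sequence of circles, so $w=0$. Thus $\{e_n\}$ is complete and quadratically close to $\{e_n^0\}$, and it is a Riesz basis \cite[Section 1.8]{FY}. Consequently the operators $I+F_k:=\sum_n(\cdot,e_{n,k})e_{n,k}$ satisfy $0<c\le I+F_k\le C$ for large $k$. Their kernels are given by
$$F_k(y,\cdot)=\sum_n\big(e_{n,k}(y)-e_n^0(y)\big)e_{n,k}+\sum_ne_n^0(y)\big(e_{n,k}-e_n^0\big).$$
By \eqref{en}, these functions are bounded in $L^2(0,a)$, uniformly in $k$ and $y$. The Gelfand--Levitan equation
$$K_k(y,t)+\int_0^yK_k(y,s)F_k(s,t)\dd s=-F_k(y,t),\quad 0<t<y,$$
now gives \eqref{Kb}.

By \eqref{Kb}, there is $L>0$ such that $\int_0^y\e^{-L(y-\xi)}|K_k(y,2\xi-y)|\dd\xi\le\frac14$ for all $k$ and $y$. Take absolute values in \eqref{RSeq}, multiply by $\e^{L\xi}$ and integrate. This shows that $\|Q_k\|_{L^1}$ is bounded. Since $\omega$ is fixed, so is $\beta_k$ if $\delta=0$. Hence the $K_k$ are uniformly bounded. By \eqref{RSeq}, $Q_k$ is then the sum of a sequence convergent in $L^1$ and a sequence bounded in $L^\infty$. Along a subsequence, $Q_k\rightharpoonup Q$ in $L^1$ and $\beta_k\to\beta$. The Cauchy pairs converge, so $(u,v)$ comes from $(Q,\beta)$.
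\end{proof}

The second lemma concerns the operator \eqref{Ta}. Part (2) is a dual form of Moiseev's results on the system $\{\cos((n+\alpha)t)\}$ \cite{Moi}. We include a proof of what we need.

\begin{lemma}\label{cosine}
Let $\alpha>-1$ and $1\le p<\infty$, and consider $T_\alpha$ on $L^p(0,\pi)$.

(1) $\dim\ker T_\alpha=\#\{j\in\N\cup\{0\}\mid 2\alpha-2j>-1/p\}$.

(2) If $p>1$, then $T_\alpha:L^p\to\cF_{p,0}$ is bounded. It is onto if $2\alpha+1/p\notin2\Z$, and its range is not closed otherwise.

(3) For some $r>1$, the space $\ell^r$ embeds continuously in $\cF_{p,\alpha}$.
\end{lemma}

\begin{proof}
Extend $k$ evenly to $(-\pi,\pi)$. Then $(T_\alpha k)_n$ is $\pi$ times the $n$th Fourier coefficient of $\e^{-\ii\alpha t}k$.

(1) Let $j\ge0$, $2\alpha-2j>-1$ and $k_j:=(2\cos\frac t2)^{2\alpha-2j}$. The function $\e^{-\ii\alpha t}k_j=\e^{-\ii jt}(1+\e^{-\ii t})^{2\alpha-2j}$ has no positive frequencies, so $T_\alpha k_j=0$. Conversely, let $k\in L^1$ and $T_\alpha k=0$. Then
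$$\Gamma(1+\alpha+z)\Gamma(1+\alpha-z)\int_0^\pi k(t)\cos zt\dd t$$
is an even entire function. By the reflection formula and Stirling's formula, it is $o(|z|^{2\alpha+1})$ on the circles $|z|=n+\alpha+\frac12$. So it is an even polynomial of degree less than $2\alpha+1$. Counting dimensions, we see that the $k_j$ span the kernel in $L^1$. A linear combination of them lies in $L^p$ if and only if its most singular term does.

(2) By the M. Riesz projection theorem, $T_\alpha:L^p\to\cF_{p,0}$ is bounded and depends continuously on $\alpha$ in norm. Let $2\alpha+1/p\notin2\Z$. Choose an integer $j\ge-1$ such that $\alpha':=\alpha-j\in(-\frac1{2p},1-\frac1{2p})$, and put $w:=(2\cos\frac t2)^{2\alpha'}$.

The conjugate function of an odd function $f$ is the even function
$$\tilde f(t)=\frac1\pi\,{\rm p.v.}\!\int_0^\pi\frac{f(s)\sin s}{\cos s-\cos t}\dd s .$$
In the variable $\xi=\cos s$ this is the finite Hilbert transform. The measure $w^p\dd s$ becomes a multiple of $(1+\xi)^{\alpha'p-1/2}(1-\xi)^{-1/2}\dd\xi$. Both exponents lie in $(-1,p-1)$, and the Hilbert transform is bounded in $L^p$ with such a weight \cite{HMW}. Hence $\mathcal H:wf\mapsto w\tilde f$ extends to a bounded operator from odd to even functions in $L^p$.

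For smooth odd $f$ and $f_0=wf$, the function
$$\e^{-\ii\alpha't}(\mathcal Hf_0+\ii f_0)=(1+\e^{-\ii t})^{2\alpha'}(\tilde f+\ii f)$$
has only negative frequencies. By density, the left-hand side has this property for every odd $f_0\in L^p$.

Now let $\{s_n\}\in\cF_{p,0}$. By the Riesz theorem, $G:=\pi^{-1}\sum_{n\ge1}s_n\e^{\ii(n+j)t}$ lies in $L^p$. Write $\e^{\ii\alpha't}G=f_1+\ii f_0$ with real $f_1,f_0$. Then $f_1$ is even and $f_0$ is odd. The real even function $k:=f_1-\mathcal Hf_0$ lies in $L^p$, and $\e^{-\ii\alpha't}k-G$ has only negative frequencies. Since $n+j\ge0$ for $n\ge1$, we get $T_\alpha k=\{s_n\}$.

Finally, let $2\alpha+1/p\in2\Z$. For parameters slightly above and slightly below $\alpha$ the operator is onto, and by (1) the two indices differ by one. If $T_\alpha$ had closed range, it would be semi-Fredholm, and the index would be constant near $\alpha$. This is a contradiction.

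(3) Choose $p_1>\max\{p,2\}$ with $2\alpha+1/p_1\notin2\Z$, and let $r$ be its conjugate exponent. The Hausdorff--Young inequality and (2) give the continuous embeddings $\ell^r\subset\cF_{p_1,0}=\cF_{p_1,\alpha}\subset\cF_{p,\alpha}$.
\end{proof}

\end{document}
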